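# A proof of diverging Lyapunov-exponent fluctuations in a chain with a conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a conservation law makes the diffusion coefficient $D$ of the largest Lyapunov exponent diverge with the system size $L$. The setting is the stochastic tangent dynamics used to model Hamiltonian lattices, with log-normal multipliers generated by a conserved field of dynamical exponent $1<z\le2$. For a homogeneous, isolated chain with fixed ends and any noise strength, $D$ grows at least as $L^{(z-1)^2/z-\epsilon}$ and at most as $L^{z-1}$. The order $L^{z-1}$ is attained on a ring with one impurity. With normal transport, $D$ is at most logarithmic in two dimensions and bounded in three, where a divergence had been conjectured.

---

The largest Lyapunov exponent (LE) is a long-time average, and its finite-time counterpart (FTLE) fluctuates around it. These fluctuations are measured by a diffusion coefficient $D$, whose dependence on the size $L$ tells whether the instability self-averages [1]. In dissipative lattices it does. The logarithm of the Lyapunov vector behaves as a Kardar-Parisi-Zhang (KPZ) interface [2], and $D\sim L^{-1/2}$ in one dimension [3]. For the KPZ equation this law has been derived with replicas [4] and proved [5].

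Hamiltonian lattices behave differently [6]. Pazó, López and Politi [7] found numerically that $D$ grows roughly as $L$ in the $\Phi^4$ chain, and they conjectured a growth as $L^{1/2}$ in the Fermi-Pasta-Ulam (FPU-$\beta$) chain. They reproduced the first behavior in simulations of a stochastic model with conserved, diffusing multipliers, and predicted that the divergence would persist in two and three dimensions.

To our knowledge, the divergence has not been established analytically in any homogeneous model. The nearest analytical works concern other quantities: the LE of the hydrodynamic field itself [8], and the growth of moments in the parabolic Anderson model with a conservative catalyst [9]. The difficulty is that the total conserved quantity does not fluctuate. A perturbation that is on average uniformly spread therefore feels the hydrodynamic modes only at second order, and one must show that this response is large.

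In this Letter we prove the divergence, with a power law, for the tangent dynamics of Ref. [7] driven by a Gaussian conserved field on a chain with fixed ends. The proof uses no weak-coupling expansion and no scaling ansatz. We also obtain a sharp upper bound in every dimension. All statements concern this stochastic model; none is claimed for deterministic lattices.

***Theory.–*** Let $e^{\Gamma(T)}$ be the factor by which a perturbation grows in a time $T$. The diffusion coefficient and the wandering exponent $\gamma$ are defined by

$$D=\lim_{T\to\infty}\frac{\operatorname{Var}\Gamma(T)}{T}\sim L^{-\gamma}.\tag{1}$$

Our lower bounds hold for the lower limit and our upper bounds for the upper limit, so the existence of the limit is not needed. In the proofs of the lower bounds, $D$ denotes the lower limit.

***Models.–*** We study the recursion

$$\delta u_x(t+1)=e^{\beta\xi_x(t)}\sum_{|y-x|\le1}\delta u_y(t),\qquad\beta>0,\tag{2}$$

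started from a positive vector. The field is $\xi(t)=\sum_n a_n(t)e_n$, where the $e_n$ are the real orthonormal Fourier modes with wave vectors $k_n\ne0$. The amplitudes are stationary and obey

$$a_n(t)=r_na_n(t-1)+\sqrt{1-r_n^2}\,\eta_n(t),\qquad r_n=e^{-\mu_n},\quad\mu_n=\nu|k_n|^z,\tag{3}$$

with independent standard Gaussians $\eta_n(t)$, $\nu>0$ and $1<z\le2$.

The sum $\sum_x\xi_x$ is conserved. At small $k$ and $\omega$ the spectral density is $2\nu|k|^z/(\nu^2|k|^{2z}+\omega^2)$. For $z=2$ this is the form found in the $\Phi^4$ chain [7], where it was simulated with a non-Gaussian energy-exchange process. Values $z<2$ describe superdiffusive relaxation.

We consider two geometries. The *chain* has sites $x=1,\dots,L$, fixed ends $\delta u_0=\delta u_{L+1}=0$, and the no-flux modes

$$e_n(x)=\sqrt{2/L}\,\cos[k_n(x-\tfrac12)],\qquad k_n=\pi n/L,\quad 1\le n<L.$$

The *periodic lattice* has $L^d$ sites. In either geometry, let

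$$\|\rho\|_G^2=\sum_n\coth(\mu_n/2)\,(\rho\cdot e_n)^2,\qquad G=\max_x\sum_n\coth(\mu_n/2)\,e_n(x)^2.\tag{4}$$

The quantity $G$ is of order $L^{z-d}$ for $d<z$, of order $\ln L$ for $d=z$, and bounded for $d>z$. On a diffusive ring, $G\simeq L/(6\nu)$. Below, $c$ and $C$ are positive constants that may depend on $\beta,\nu,z,d,\epsilon$, but not on $L$.

We prove three statements.

**(I)** *On the chain, for every $\epsilon>0$ and all sufficiently large $L$,*

$$D\ge c\,L^{(z-1)^2/z-\epsilon}.\tag{5}$$

**(II)** *In both geometries,*

$$D\le\beta^2G.\tag{6}$$

**(III)** *On the periodic lattice, the LE is at most a constant $\lambda_*$ independent of $L$. If the multiplier at one site is enhanced by a factor $e^b$ with $b>2\lambda_*$, then*

$$(1-2\lambda_*/b)^2\,\beta^2G\le D\le\beta^2G.\tag{7}$$

***Polymer representation.–*** At fixed $L$, a change of norm or of positive initial vector alters $\Gamma$ by a bounded amount. We may therefore take

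$$\Gamma(T)=\ln\sum_X\exp\Big[\beta\sum_{t=1}^T\xi_{X_t}(t)\Big],\tag{8}$$

where the sum runs over the paths with $|X_{t+1}-X_t|\le1$. The normalized terms define a directed-polymer measure $\langle\cdot\rangle$, and $\rho_t$ denotes the law of $X_t$ under it.

The symbol $\mathbb E$ averages over both the noise and the path, and $\|f\|^2=\mathbb Ef^2$. We write $\mathcal F_t$ for the history of $\xi$ up to time $t$, or equivalently that of $\eta$.

Long products of the matrices in Eq. (2) are strictly positive and contract the projective metric [10]. Hence, at fixed $L$, the polymer measure converges almost surely to a stationary limit when both ends of the time interval recede to infinity. Derivatives and integrations by parts are always performed on a finite interval, where $\Gamma$ is smooth and convex in the noise and has bounded derivatives. The limit is taken afterwards.

Put $R=\sum_nr_ne_ne_n^{\mathsf T}$ and $B=\sum_n\sqrt{1-r_n^2}\,e_ne_n^{\mathsf T}$, with $R^0$ the projector on zero-mean vectors. The gradient of $\Gamma$ with respect to $\eta(t)$ is

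$$\nabla_t\Gamma=\beta B\sum_{s\ge t}R^{s-t}\rho_s.\tag{9}$$

For arbitrary probability vectors $\rho_s$ on a time interval $I$ of length $\ell$, summing a geometric series gives

$$\sum_t\Big|B\sum_{s\in I,\,s\ge t}R^{s-t}\rho_s\Big|^2=\sum_{s,s'\in I}\rho_s\cdot R^{|s-s'|}\rho_{s'}\le\ell\,G.\tag{10}$$

The inequality holds because the Fourier transform of $r_n^{|s|}$ is at most $\coth(\mu_n/2)$, and because $\|\rho\|_G$ is convex and thus maximal at a point mass.

On the chain, the entries of $R^s$ are bounded by $(2/L)\sum_nr_n^s$. The double sum in Eq. (10) is then also at most

$$C\ell\,L^{-1}\sum_n\min(\ell,1+\mu_n^{-1})\le C\ell\,\min(\ell,L^z)^{1-1/z}.\tag{11}$$

***The upper bound and its saturation.–*** We use the standard Gaussian concentration bounds [11]. If a function $F$ of independent standard Gaussians has Lipschitz constant $\kappa$, then

$$\operatorname{Var}F\le\kappa^2,\qquad\ln\mathbb E\,e^{q(F-\mathbb EF)}\le q^2\kappa^2/2.$$

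Consequently, the maximum of $M$ centered functions of this kind has mean at most $\kappa\sqrt{2\ln M}$. By Eqs. (9) and (10), $\Gamma(T)$ has $\kappa^2\le\beta^2GT$, with or without an impurity. This proves (II).

For lower bounds, introduce the stationary vector $p_t=\mathbb E[\nabla_t\Gamma|\mathcal F_{t-1}]$ of the infinite polymer and the mean occupation $\bar\rho=\mathbb E\rho_0$. Then

$$D\ge\mathbb E|p_0|^2\ge|\mathbb Ep_0|^2=\beta^2\|\bar\rho\|_G^2.\tag{12}$$

This is a discrete version of the Clark-Ocone argument of Ref. [5]. The martingale increments $\Delta_t=\mathbb E[\Gamma|\mathcal F_t]-\mathbb E[\Gamma|\mathcal F_{t-1}]$ are orthogonal. Bessel's inequality and integration by parts give

$$\mathbb E[\Delta_t^2|\mathcal F_{t-1}]\ge\big|\mathbb E[\Delta_t\eta(t)|\mathcal F_{t-1}]\big|^2=\big|\mathbb E[\nabla_t\Gamma|\mathcal F_{t-1}]\big|^2.$$

Summing over $t$ and letting $T\to\infty$ yields Eq. (12).

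To bound the LE on the periodic lattice, split $\xi$ into bands $\xi^{(j)}$ with $2^{-j-1}<|k|/(\pi\sqrt d)\le2^{-j}$, $j\ge0$. Band $j$ has variance at most $C2^{-j}$ per site, and its analogue of $G$ is at most $C2^j$.

Divide time into blocks of length $\ell=16^j$ and space into cubes of side comparable to $\min(\ell,L)$. During a block, a path stays within distance $\ell$ of the cube where it started. There are at most $L^dC^{\lceil T/\ell\rceil}$ sequences of such cubes. For a given sequence, sum over $t$ the maximum of $\xi^{(j)}(t)$ on the accessible region. This sum has mean at most $CT2^{-j/2}\sqrt{j+1}$ and squared Lipschitz constant at most $CT2^j$.

Maximizing over the sequences shows that, as $T\to\infty$, band $j$ contributes at most

$$C2^{-j/2}\sqrt{j+1}+C2^{-3j/2}$$

per unit time to the mean of the best path sum. These terms are summable in $j$, so the LE is at most $\lambda_*=\ln(2d+1)+C\beta$.

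Now place the impurity at $x_0$. Pinning of perturbations by static disorder is a known effect [12], and here it is easy to quantify. The path resting at $x_0$ gives $\mathbb E\Gamma\ge bT$. Convexity in $b$ gives

$$\Gamma|_{b=0}\ge\Gamma-b\sum_t\rho_t(x_0).$$

Hence $\bar\rho(x_0)\ge1-\lambda_*/b$. Every point mass has norm $\sqrt G$, so $\|\bar\rho\|_G\ge(1-2\lambda_*/b)\sqrt G$. Equation (12) completes the proof of (III).

***Response to the slowest mode.–*** We turn to (I) and work on the homogeneous chain. The profile of the slowest mode is $g(x)=\cos[k_1(x-\tfrac12)]$. It is decreasing and satisfies

$$|g|\le1,\qquad|g(X_t)-g(X_s)|\le\pi|t-s|/L.\tag{13}$$

For a block $I$ of $\tau$ consecutive times, define

$$A=\sum_{t\in I}g(X_t),\qquad V(\tau)=\mathbb E\big[\langle A^2\rangle-\langle A\rangle^2\big].$$

The variance $V$ is the susceptibility of the polymer to this mode.

The admissible paths are closed under pointwise maximum and minimum, and their weights are products of single-time factors. The FKG inequality [13] therefore applies: any two decreasing functions of the path have nonnegative covariance under $\langle\cdot\rangle$. This has two consequences. First, $V(m\tau)\ge mV(\tau)$ for every positive integer $m$. Second, the functions

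$$g_s(x)=\langle g(X_{-s})\,|\,X_0=x\rangle,\qquad s\ge0,$$

are nonincreasing in $x$, as one sees by applying FKG to the paths with $X_0\in\{x,x+1\}$. By the Markov property of the polymer, $g_s$ is $\mathcal F_0$-measurable.

Three inequalities connect $V$ with $D$.

**(a) A large susceptibility forces a large $D$.** *For $N\ge L^z$,*

$$D\ge c\,L^{2z-2}\,V(N)^2/N^3.\tag{14}$$

We project $\Gamma$ on a quadratic function of the noise. A similar combination of such a projection with FKG was used for the random-field Ising model in Ref. [14].

Let $b_t=\sum_{s=t+1}^{t+N}a_1(s)$ and $Q=\sum_{t=1}^Tb_t^2$. The function $h(s)=\operatorname{Cov}(b_t,a_1(s))$ is nonnegative, and it is at least $cL^z$ for $t<s\le t+N$. Two integrations by parts give

$$\operatorname{Cov}(\Gamma,b_t^2)=\frac{2\beta^2}{L}\,\mathbb E\operatorname{Var}_{\langle\cdot\rangle}\Big[\sum_sh(s)g(X_s)\Big].$$

By FKG, we may discard the times outside the block and replace $h$ by its lower bound. Thus

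$$\liminf_{T\to\infty}T^{-1}\operatorname{Cov}(\Gamma,Q)\ge cL^{2z-1}V(N).$$

The covariances of the $b_t$ are nonnegative. Each is at most $CNL^z$, and their sum over one index is at most $CN^2L^z$. Therefore

$$\operatorname{Var}Q=2\sum_{t,t'}\operatorname{Cov}(b_t,b_{t'})^2\le CTN^3L^{2z}.$$

Equation (14) follows from $\operatorname{Var}\Gamma\ge\operatorname{Cov}(\Gamma,Q)^2/\operatorname{Var}Q$.

**(b) Sensitivity to the noise forces a large susceptibility.** *For a time window $(t_1,t_2]$, put*

$$f=\mathbb E[A|\mathcal F_{t_2}]-\mathbb E[A|\mathcal F_{t_1}],\qquad\Lambda^2=\sum_{t_1<t\le t_2}\mathbb E\,\big|\mathbb E[\nabla_t\Gamma|\mathcal F_{t_2}]\big|^2.$$

*Then*

$$\|f\|^3\le\pi\,\tau\,\Lambda\,V(\tau).\tag{15}$$

This is the key step. Add $\theta A$ to the exponent in Eq. (8), and let $\Phi(\theta,\eta)$ be the conditional expectation of the resulting $\Gamma$ given $\mathcal F_{t_2}$. We regard it as a function of $\theta$ and of the Gaussians $\eta$ in the window, with $\mathcal F_{t_1}$ held fixed. It is jointly convex. At $\theta=0$,

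$$\psi:=\partial_\theta\Phi=\mathbb E[A|\mathcal F_{t_2}],\qquad|\psi|\le\tau,\qquad\mathbb E\,\partial_\theta^2\Phi=V(\tau),\qquad\mathbb E|\nabla\Phi|^2=\Lambda^2.$$

Let $\nabla^*v=\eta\cdot v-\nabla\cdot v$ be the adjoint of the gradient, and let $P_u=e^{-u\nabla^*\nabla}$ be the Ornstein-Uhlenbeck semigroup in the window variables. We use the vector field familiar from Gaussian covariance identities [15],

$$v=\int_0^\infty\nabla P_u\psi\,du,\qquad\nabla^*v=f.$$

Mehler's formula gives $|\nabla P_u\psi|\le\tau e^{-u}(1-e^{-2u})^{-1/2}$, so $|v|\le\pi\tau/2$ everywhere. If $f_m$ is the component of $f$ of Hermite degree $m$, then $v=\sum_{m\ge1}\nabla f_m/m$. Hence

$$\mathbb E\sum_{i,j}(\partial_jv_i)^2=\sum_{m\ge1}\frac{m-1}{m}\|f_m\|^2\le\|f\|^2.$$

Let $H$ be the Hessian of $\Phi$ in $\eta$. One integration by parts gives

$$\mathbb E[v\cdot Hv]=\sum_i\mathbb E\big[\partial_i\Phi\,\nabla^*(v_iv)\big]=\mathbb E\big[\nabla\Phi\cdot\big(fv-(v\cdot\nabla)v\big)\big]\le\pi\tau\Lambda\|f\|.$$

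Joint convexity implies $(v\cdot\nabla\psi)^2\le(\partial_\theta^2\Phi)(v\cdot Hv)$ pointwise. Also, $\mathbb E[v\cdot\nabla\psi]=\mathbb E[f\psi]=\|f\|^2$. The Cauchy-Schwarz inequality now gives $\|f\|^4\le V(\tau)\,\pi\tau\Lambda\|f\|$, which is Eq. (15).

**(c) The gradient is controlled by $D$.** *For a window of length $\ell$,*

$$\Lambda^2\le C\ell\,\big[\min(\ell,L^z)^{1-1/z}+D\big].\tag{16}$$

Indeed, splitting the sum in Eq. (9) at $t_2$ gives

$$\mathbb E[\nabla_t\Gamma|\mathcal F_{t_2}]=\beta B\sum_{s=t}^{t_2}R^{s-t}\,\mathbb E[\rho_s|\mathcal F_{t_2}]+R^{t_2+1-t}p_{t_2+1}.$$

The first term is bounded by Eqs. (10) and (11). The second has mean square at most $D$ by Eq. (12).

***Proof of the divergence.–*** Fix $\epsilon>0$ and set $K=\lceil L^{\epsilon/2}\rceil$. It suffices to find a block of length $\tau\ge cL$ and a window of length at most $2K\tau$ such that

$$\|f\|+\sqrt{V(\tau)}\ge c\,\tau.\tag{17}$$

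To see this, put $\sigma=\min(\tau,L^z)$, so that $\sigma\ge cL$. Equations (15)–(17) give

$$V(\tau)^2\ge\frac{c\,\tau^3}{K^2(\sigma^{1-1/z}+D)}.$$

This is immediate if $\sqrt V$ is the larger term in Eq. (17), and it follows from (b) and (c) otherwise. Apply Eq. (14) with $N=\tau\lceil L^z/\tau\rceil$, using $V(N)\ge(N/\tau)V(\tau)$ and $\tau/N\ge\sigma/(2L^z)$. The result is

$$D\,(\sigma^{1-1/z}+D)\ge cK^{-2}L^{z-2}\sigma.$$

If $D\le\sigma^{1-1/z}$, then $D\ge cK^{-2}L^{z-2+1/z}$. This is Eq. (5), since $z-2+1/z=(z-1)^2/z$. If $D>\sigma^{1-1/z}$, then $D\ge cL^{(z-1)/z}$, which is at least as strong because $z\le2$.

It remains to find the block and the window. Reflection symmetry gives $\mathbb Eg(X_0)=0$. We may also assume

$$\mathbb E\,g(X_0)^2\ge1/4.\tag{18}$$

Otherwise the identity $e_2=\sqrt{2/L}\,(2g^2-1)$ gives $(\bar\rho\cdot e_2)^2\ge1/(2L)$, and Eq. (12) already yields $D\ge cL^{z-1}$.

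Let $X_0'$ be a conditionally independent copy of $X_0$ given $\mathcal F_0$, and define

$$w(s)=\mathbb E\,|g_s(X_0)-g_s(X_0')|,\qquad U(\tau)=\sum_{s=0}^{\tau-1}w(s).$$

The quantity $w(s)$ measures how much the path at time $-s$ changes when the noise after time $0$ is redrawn.

We need a crude bound on the range of this influence:

$$U(\tau)\le CL^3\sqrt\tau.\tag{19}$$

Let $Z(x)$ be the total weight of the paths that start at a distant past time and end at $x$ at time $0$. Put $Y=\ln[Z(1)/Z(L)]$. Any site at time $-L$ is joined to any site at time $0$ by at least one and at most $3^L$ paths. Hence

$$|Y|\le L\ln3+2\beta\sum_{-L<t\le0}\max_x|\xi_x(t)|,$$

and $\|Y\|\le CL^{3/2}$. For $S=\sum_{s=0}^{\tau-1}a_1(-s)$, integration by parts gives

$$\operatorname{Cov}(Y,S)=\beta\sqrt{2/L}\,\sum_{s\ge0}\operatorname{Cov}(S,a_1(-s))\;\mathbb E[g_s(1)-g_s(L)].$$

All terms are nonnegative. For $s<\tau$, the covariance in the sum is at least $1$ and the expectation is at least $w(s)$. Since $\|S\|^2\le C\tau L^2$, the Cauchy-Schwarz inequality proves Eq. (19).

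Now choose

$$n=\lceil12/\epsilon\rceil,\qquad w_*=\frac{2^{-12}}{n},\qquad\tau_0=\Big\lfloor\frac{w_*L}{4\pi}\Big\rfloor,\qquad\tau_j=K^j\tau_0.$$

The number $n$ does not depend on $L$, and $\tau_n\ge L^6\tau_0$. There are two cases.

*Case 1: $w(0)>w_*$.* Here the future noise moves the polymer by a macroscopic distance. By Eq. (13), $w(s)\ge w(0)-2\pi s/L$, so $U(\tau_0)\ge w_*\tau_0/2$.

For large $L$ there is a first index $j<n$ with

$$U(\tau_{j+1})\le(K/4)\,U(\tau_j).$$

Otherwise we would have $U(\tau_n)/\tau_n\ge4^{-n}w_*/2$, whereas Eq. (19) gives $U(\tau_n)/\tau_n\le C\tau_0^{-1/2}$. Put $\tau=\tau_j$. By the minimality of $j$,

$$U(\tau)\ge4^{-n}w_*\tau/2.$$

Split the sum $U(K\tau)$ into $K$ blocks of length $\tau$. One of them, necessarily not the first, is at most $U(\tau)/4$. Thus there is $\tau'$ with $\tau\le\tau'<K\tau$ such that

$$\sum_{s=\tau'}^{\tau'+\tau-1}w(s)\le U(\tau)/4.\tag{20}$$

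Take the block $I=(-\tau,0]$ and the window $(0,\tau']$. Put $\hat A(x)=\sum_{s<\tau}g_s(x)=\langle A|X_0=x\rangle$. All the $g_s$ are monotone in the same direction, so their differences cannot cancel:

$$U(\tau)=\mathbb E\,|\hat A(X_0)-\hat A(X_0')|\le2\,\mathbb E\,\big|\hat A(X_0)-\mathbb E[A|\mathcal F_0]\big|.$$

Decompose the last difference as

$$\big(\hat A(X_0)-\langle A\rangle\big)+\big(\langle A\rangle-\mathbb E[A|\mathcal F_{\tau'}]\big)+f.$$

The first term has mean absolute value at most $\sqrt{V(\tau)}$.

For the second, write $\langle g(X_{-s})\rangle=\langle\tilde g(X_{\tau'})\rangle$, where $\tilde g$ is the function $g_{\tau'+s}$ with the time origin moved to $\tau'$. It is $\mathcal F_{\tau'}$-measurable. Jensen's inequality and stationarity therefore give

$$\mathbb E\,\big|\langle g(X_{-s})\rangle-\mathbb E[g(X_{-s})|\mathcal F_{\tau'}]\big|\le w(\tau'+s).$$

By Eq. (20), the second term contributes at most $U(\tau)/4$. Altogether $\sqrt{V(\tau)}+\|f\|\ge U(\tau)/4$, which proves Eq. (17).

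*Case 2: $w(0)\le w_*$.* Here the position is nearly determined by the past:

$$\big\|g(X_0)-\mathbb E[g(X_0)|\mathcal F_0]\big\|^2=\tfrac12\,\mathbb E\,[g(X_0)-g(X_0')]^2\le w_*.$$

The joint law of the field and the path is invariant under time reversal. The same bound therefore holds when $\mathcal F_0$ is replaced by the future $\mathcal F^0$, generated by $\xi(t)$ for $t\ge0$.

Because the field is Markov, conditioning first on $\mathcal F^0$ and then on $\mathcal F_0$ produces

$$\varphi(\xi(0)):=\mathbb E[g(X_0)|\xi(0)].$$

The triangle inequality and stationarity give, for every $t$,

$$\|g(X_t)-\varphi(\xi(t))\|\le2\sqrt{w_*}=\frac1{32\sqrt n}.\tag{21}$$

Thus the position is nearly a function of the present field alone.

Let $\Omega(t)=\mathbb E[\varphi(\xi(0))\varphi(\xi(t))]$. The transition operator of Eq. (3) is self-adjoint, and on centered functions its spectrum lies in $[0,r_1]$. Hence $\Omega(t)$ is nonincreasing for $t\ge0$, and $0\le\Omega(t)\le r_1^t$.

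Equations (13), (18) and (21) give $\Omega(\tau_0)\ge1/8$, while $\Omega(\tau_n)\le1/16$ for large $L$. There is therefore an index $j<n$ with

$$\Omega(\tau_j)-\Omega(\tau_{j+1})\ge\frac1{16n}.$$

Put $\tau=\tau_j$ and $\tau'=\tau_{j+1}$. Take the block $I=(0,\tau]$ and the window $(-\tau',\tau]$. For $\tilde A=\sum_{t\in I}\varphi(\xi(t))$,

$$\big\|\tilde A-\mathbb E[\tilde A|\mathcal F_{-\tau'}]\big\|^2=\sum_{t,t'\in I}\big[\Omega(|t-t'|)-\Omega(t+t'+2\tau')\big]\ge\frac{\tau^2}{16n}.$$

The map $A\mapsto f$ is an orthogonal projection, and $\|A-\tilde A\|\le\tau/(32\sqrt n)$ by Eq. (21). It follows that $\|f\|\ge\tau/(8\sqrt n)$. Equation (17) holds in this case too, and (I) is proved. ∎

***Large-deviation theory.–*** The generalized LEs are

$$\mathcal L(q)=\lim_{T\to\infty}(qT)^{-1}\ln\mathbb E\,e^{q\Gamma(T)}.$$

Preliminary numerics in Ref. [7] suggested that only the term linear in $q$ diverges with $L$. On the homogeneous periodic lattice we can confirm a precise version of this: for every $q>0$ and every $L$,

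$$0\le\mathcal L(q)-\tfrac12\,q\beta^2G\le\lambda_*.\tag{22}$$

As before, the bounds hold for the lower and upper limits. The upper bound is the concentration inequality with $\kappa^2\le\beta^2GT$. For the lower bound, keep only a resting path in Eq. (8). Its exponent is a centered Gaussian whose variance per unit time tends to $\beta^2G$.

On a diffusive ring, Eq. (22) gives $\mathcal L(q)\simeq q\beta^2L/(12\nu)$ at fixed $q>0$, although the LE itself stays bounded. This change of behavior at $d=z$ parallels the one found for moments of the parabolic Anderson model with particle catalysts [9]. Equation (22) does not determine $D$, which is governed by the slope at $q=0$.

***Conclusions.–*** We have proved that slow conserved multipliers destroy the self-averaging of the largest LE in a homogeneous, isolated chain, however weak the noise. The wandering exponent satisfies

$$\frac{(z-1)^2}{z}\le-\gamma\le z-1.$$

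The interval is $[1/2,1]$ for normal transport and $[1/6,1/2]$ for $z=3/2$. The values $\gamma=-1$ and $\gamma=-1/2$ proposed in Ref. [7] for the $\Phi^4$ and FPU-$\beta$ chains are thus the most divergent ones that this class of models allows. Both are realized exactly on a ring with one sufficiently strong impurity.

In higher dimensions the mechanism is weaker than had been expected. For diffusive multipliers, $D$ grows at most as $\ln L$ in two dimensions, a rate that an impurity attains. In three dimensions $D$ is bounded. A divergence in a three-dimensional Hamiltonian lattice would require an ingredient that is absent from Eqs. (2) and (3).

Several questions remain open. We have not determined the exact exponent of the homogeneous chain. Our lower bound uses the monotonicity of the slowest mode, so it does not cover the homogeneous ring simulated in Ref. [7]. Finally, the proofs rely on Gaussian noise and on a positive tangent dynamics, and the model contains no propagating sound modes. Extending them to deterministic lattices will require further ideas.
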